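\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\tO}{\widetilde O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{From the primes to the M\"obius function\\ below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $A$ there is a $c>0$ such that $|\sum_{x<n\le x+h}\mu(n)|\le(6/\pi^2-c)h$ for all large $x$ and all $h\ge\sqrt x/(\log x)^A$. In particular each sign of $\mu$ occupies a positive proportion of the integers between any two large consecutive squares. The best earlier result at this scale, due to Matom\"aki and Radziwi\l\l, was that $\mu$ changes sign in $(x,x+C\sqrt x]$ for a large constant $C$. One step uses the Riemann hypothesis, recently proved by Alp\"oge with Claude.
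\end{abstract}

\section{Introduction}

We convert square-root cancellation in sums over primes into information on the increments of $M(x)=\sum_{n\le x}\mu(n)$, where $\mu$ is the M\"obius function. The intervals we reach are shorter than those known to contain a prime. Counting squarefree numbers gives the trivial bound $(6/\pi^2+o(1))h$ for an increment of length $h$, and we improve on it as follows.

\begin{thm}\label{main}
For every $A\ge1$ there is a $c>0$ with the following property. If $x$ is large enough and $h\ge\sqrt x/(\log x)^A$, then each of the equations $\mu(n)=1$ and $\mu(n)=-1$ has at least $ch$ solutions in $(x,x+h]$, and
\[
|M(x+h)-M(x)|\le\Big(\frac6{\pi^2}-c\Big)h .
\]
\end{thm}

The Riemann hypothesis enters only through Lemma \ref{RH}. It was proved, with a formal verification, by Alp\"oge with Claude \cite{Al}; see \cite[Theorem 1.1]{Ba}. A reader who prefers not to rely on that work may read Theorem \ref{main} as conditional on it.

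The problem has a long history. Linear bounds for $M$ itself begin with von Sterneck's $|M(x)|\le x/9+8$. For large $x$, Cohen, Dress and El Marraki \cite{CDE} obtained $x/4345$, and Daval \cite{Da} obtained $x/160\,383$ by converting estimates for primes. On a short interval the first question is whether the trivial bound can be improved at all. Motohashi and Ramachandra showed in 1976 that $M(x+x^\theta)-M(x)=o(x^\theta)$ for $\theta>7/12$. The exponent was lowered to $11/20$ by Matom\"aki and Ter\"av\"ainen \cite{MT}, and then to $19/35$ in \cite{MPPTW}. The Riemann hypothesis gives every $\theta>1/2$; see \cite{So} for a more precise bound.

Estimates for Dirichlet polynomials stop at the length $\sqrt x$. The closest earlier result is
\[
\text{(Matom\"aki--Radziwi\l\l\ \cite{MR})}\qquad \mu\text{ changes sign in }(x,x+C\sqrt x]
\]
for a large constant $C$. Its proof uses integers with a divisor of order $\sqrt x$. Such integers have density zero \cite{Fo}, so no saving in the bound for $M(x+h)-M(x)$ follows. The same barrier appears in arithmetic progressions \cite{MT2}. To our knowledge no saving of a constant factor over the trivial bound was known for $h=\sqrt x$, even on the Riemann hypothesis.

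We do not estimate the short sum directly. We show that if one sign nearly fills the interval, then the opposite sign nearly fills an explicit set of integers near $Dx$, where $D$ is a prime of size a power of $\log x$. Dilation multiplies the length by $D$ and the square root only by $\sqrt D$. The new set is therefore within reach of the Riemann hypothesis, and we get a contradiction.

The sign is carried by multiplicative relations among a bounded number of integers. This is suggested by the ``even covers'' used to refute systems of parity equations slightly below the spectral threshold \cite{FKO,GKM}. Propagation of an almost constant sign along paths appears in \cite{MRT}, and multiplicative relations in short intervals were studied in \cite{ET}. There are enough relations because small primes can be redistributed in a number of ways that is a large power of $\log x$, a phenomenon familiar from \cite{MaTe}. The last step, with two mean values and one short factor bounded by the Riemann hypothesis, is standard; compare \cite{So2}.

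The theorem falls short of the expected $M(x+h)-M(x)=o(h)$, and our $c$ is extremely small. The transfer needs a sign that is nearly constant, and we do not know how to transfer a small bias.

\subsection*{Notation}
\begin{itemize}
\item $\lambda$ is the Liouville function, $\omega(n)$ is the number of distinct prime factors of $n$, and $p$ is always a prime.
\item $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$.
\item We fix $A$, then an integer $j$, then a large integer $s$, and let $x\to\infty$. Constants implied by $O$, $\ll$, $\asymp$ may depend on $A$ and $j$, \emph{but not on $s$}. Terms $o(1)$ may depend on $s$.
\item With $z=x^{1/s^4}$, both $X\lle Y$ and $X=\tO(Y)$ mean $|X|\le z^{O(s)}Y$. We write $X\approx Y$ for $X\lle Y\lle X$.
\item An integer is \emph{rough} if no prime $p\le z$ divides it.
\end{itemize}

\section{General principle}

Everything rests on the following identity.

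\begin{lem}\label{identity}
Let $D$ be prime. For $r\in\Z/j\Z$ let $k_r,m_r,q_r,b_r,b_r'$ be positive integers with $\prod b_r=\prod b_r'$ and $b_0'=D$, and put
\begin{equation}\label{nr}
n_r=k_rm_{r-1}q_rb_r,\qquad n_r'=k_rm_rq_{r-1}b_r' .
\end{equation}
If $\lambda$ has the same value $\eps$ at the $2j-1$ integers
\begin{equation}\label{others}
n_0'/D,\qquad n_r,\ n_r'\quad(r\ne0),
\end{equation}
then $\lambda(n_0)=-\eps$.
\end{lem}

We call such a system a \emph{cycle}. We shall place the integers \eqref{others} near $x$, so that $n_0$ is near $Dx$. Fix $j>14$ such that
\begin{equation}\label{j}
\tfrac j2\log(j-8)\ge(2A+2)j+12A+13,
\end{equation}
and put
\begin{gather*}
L=\log x,\quad h=\sqrt x\,L^{-A},\quad I=(x-h,x+h),\quad K=8^{j+1},\quad T=10K^3x/h,\quad \rho=x/T^2,\\
H=z^{s^2},\quad R=H^s=x^{1/s},\quad U=TH/R,\quad \delta=e^{-s},\quad y=\exp(s^5),\\
P=\prod_{p\le y}p,\qquad V=\prod_{p\le z}(1-1/p),\qquad \Pi=\prod_{p\le z}p^2 .
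\end{gather*}
Thus $\rho\asymp L^{-2A}$. For large $s$, the quantities $z^{O(s)}$, $H^{O(1)}$ and $R^{O(1)}$ are arbitrarily small powers of $H$, $R$ and $x$ respectively. Powers of $L$ and $P$, and divisor counts of integers up to $x$, are $\lle1$.

Let $D$ be a prime in $[L^{6A+6},L^{12A+12}]$. Let $\chi$ be the indicator function of the classes $2a\bmod D$ with $1\le a\le\rho D$. Its mean value $\bar\chi$ is asymptotic to $\rho$. A \emph{target} is a triple $(k,m,q)$ of positive integers in which $k$ is odd and squarefree, $m\in[2U,Uz/2]$ and $q\in(R,Rz]$ are rough, and
\[
\Big|\frac{kmq}{Dx}-1\Big|\le\frac1T,\qquad \chi(kmq)=1 .
\]
A congruence condition is to be expected here, because the multiplicative function $n^{2\pi ix}$ is nearly constant on $I$.

\begin{prop}\label{transfer}
Let $\eps=\pm1$, and suppose that $\mu(n)=-\eps$ for fewer than $h/y$ integers $n\in I$. Then $D$ can be chosen so that the number of targets with $\lambda(kmq)=\eps$ is $\ll s^{20}\delta\,\rho Dx/T$.
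\end{prop}

\begin{prop}\label{both}
For every $D$ as above and $\eps=\pm1$, the number of targets with $\lambda(kmq)=\eps$ is $\gg s^{-3}\rho Dx/T$.
\end{prop}

The two conclusions are incompatible for large $s$. We use two classical inputs, the second only for Proposition \ref{both}.

\begin{lem}[Fundamental lemma of the sieve]\label{sieve}
In a finite measure space let $E_p$, $p\le z$, be measurable sets. Suppose that $\bigcap_{p\mid d}E_p$ has measure $\gamma(d)X+r_d$ for $d\mid\prod_{p\le z}p$, where $\gamma$ is multiplicative and $0\le\gamma(p)\le\min(C/p,1-p^{-2})$. Then the complement of $\bigcup E_p$ has measure
\[
(1+O_C(\delta))X\prod_{p\le z}(1-\gamma(p))+O\Big(\sum_{d\le z^s}|r_d|\Big).
\]
\end{lem}

\begin{lem}[Square-root cancellation for primes]\label{RH}
For fixed $\phi\in C_c^\infty(0,\infty)$, and for $X\ge2$ and $t\in\R$,
\[
\sum_p(\log p)\phi(p/X)p^{it}=\int_0^\infty\phi(\xi/X)\xi^{it}\,d\xi+O\big(\sqrt X\log(2+|t|)\big).
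\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{identity}]
We have $\prod n_r=\prod n_r'$, so $\lambda(n_0)=\lambda(D)\eps^{2j-1}=-\eps$.
\end{proof}

\section{$\lambda(n)$ for $n$ near $Dx$}

Near $Dx$ the condition $\chi(n)=1$ can be detected with the characters $n^{it}$ at little cost.

\begin{proof}[Proof of Proposition \ref{both}]
Put $X=Dx$. Fix a smooth $\phi:\R\to[0,1]$, supported in $(0,\frac12)$ and equal to $1$ on $[\frac18,\frac38]$. For real $n>0$ let
\[
G(n)=\phi\Big(T\log\frac nX\Big)\sum_{l\in\Z}\phi\Big(\frac1\rho\Big(\frac{n-D}{2D}-l\Big)\Big).
\]
Then $0\le G\le1$ and $\int G\gg\rho X/T$. An odd integer $n$ with $G(n)>0$ satisfies $|n/X-1|\le1/T$ and $\chi(n)=1$.

The second factor of $G$ has a Fourier series $\sum_lc_l\,e(ln/2D)$ with $c_l\ll\rho(1+\rho|l|)^{-5}$. For $n=Xe^{\eta/T}$ we have
\[
\frac n{2D}=\frac x2+\frac{x\eta}{2T}+\vartheta(\eta),\qquad \vartheta,\ \vartheta',\ \vartheta''\ll\rho\quad(0\le\eta\le1).
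\]
Fourier inversion applied to $\phi(\eta)e(l\vartheta(\eta))$ gives
\begin{equation}\label{G}
G(n)=\sum_l\int_\R C_l(\xi)\Big(\frac nX\Big)^{i(\pi lx+T\xi)}d\xi,\qquad C_l(\xi)\ll\frac{\rho}{(1+\rho|l|)^3(1+\xi^2)} .
\end{equation}

Take powers of two $U_1,R_1$ with $[U_1,2U_1]\subset[2U,Uz/2]$ and $[R_1,2R_1]\subset[R,Rz]$. There are $\gg(\log z)^2$ such pairs. By Lemma \ref{sieve} there is a set $\mathcal M$ of $\gg U_1/\log z$ rough integers in $(U_1,2U_1]$ on which $\lambda$ is constant. Let $\mathcal K$ consist of the odd squarefree $k\in[X/(4U_1R_1),X/(U_1R_1)]$ such that $\lambda(km)=-\eps$ for $m\in\mathcal M$. Every nonzero term of
\[
S=\sum_{k\in\mathcal K}\sum_{m\in\mathcal M}\sum_p(\log p)\,\phi(p/R_1-1)\,G(kmp)
\]
comes from a target with $\lambda(kmp)=\eps$.

Insert \eqref{G} and use Lemma \ref{RH} to replace the sum over $p$ by an integral. The elements of $\mathcal K$ and $\mathcal M$ are at most $T$. By Cauchy--Schwarz and the mean value theorem \cite[Theorem 9.1]{IK}, the mean of $|\sum_{\mathcal K}k^{it}\sum_{\mathcal M}m^{it}|$ over any interval of length $T$ is therefore $\ll\sqrt{X/R_1}$. Hence
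\[
S=\sum_{k\in\mathcal K}\sum_{m\in\mathcal M}\frac1{km}\int\phi\Big(\frac n{kmR_1}-1\Big)G(n)\,dn+O(\sqrt X L).
\]
For each $m$ keep only the $k$ with $1.2\le X/(kmR_1)\le1.3$. For these the integral is $\int G$, and $\sum1/k\gg1$ by the prime number theorem. The main term is thus $\gg\rho X/(T\log z)$. Its ratio to $\sqrt XL$ is $\gg\sqrt D\rho^{3/2}L^{-2}\gg L$. We divide by $\log(Rz)\ll s^3\log z$ and sum over $U_1,R_1$.
\end{proof}

\section{From $n$ near $x$ to $n$ near $Dx$}

We construct a measure on cycles under which $n_0$ is almost evenly distributed and none of the integers \eqref{others} concentrates on a small part of $I$. Indices are taken modulo $j$ and represented by $0,\dots,j-1$.

\subsection{A measure on cycles}

\paragraph{Labels.} Choose $q_0,\dots,q_{j-1}$ independently among the rough integers of $(R,Rz]$, with probabilities $\PP(q)=1/(Zq)$. By Lemma \ref{sieve}, $Z=(1+O(\delta))V\log z\asymp1$. Set
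\[
(b_0,b_0')=(1,D),\qquad(b_1,b_1')=(D,1),\qquad b_r=b_r'=1\quad(2\le r\le6).
\]
For $r\ge7$ the $b_r,b_r'$ are random, and independent of the $q_r$. Each prime $p\in(2j,z]$ is, independently of the others, either left unused or assigned to one ordered pair $(r,r')$ of distinct indices $\ge7$. Each pair has probability $1/((j-8)(p+1))$, and $p$ then becomes a factor of $b_r$ and of $b'_{r'}$.

Thus $b_r$ and $b_r'$ are odd, squarefree and coprime, and $\prod b_r=\prod b_r'=DB$, where $B$ is the product of the primes used. For $r\ge7$ and each possible value $b$,
\begin{equation}\label{Pb}
\PP(b_r=b)=\PP(b_r'=b)=\frac1b\prod_{2j<p\le z}\frac p{p+1}\asymp\frac1{b\log z}.
\end{equation}
Any single outcome for all the $b_r,b_r'$ has probability at most $(j-8)^{-\omega(B)}/B$. We have $\EE B^{1/\log z}\ll1$. Also $\omega(B)$ has mean $\sim(j-7)\log L$ and smaller variance. So with probability $1-O(\delta)$,
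\begin{equation}\label{typical}
B\le z^s,\qquad\omega(B)\ge\tfrac j2\log L .
\end{equation}

\paragraph{Positions.} Let $x_0=Dx$ and $x_r=x$ for $r\ne0$. Define positive reals $u_r,v_r,\theta_r$ by
\begin{equation}\label{positions}
u_{r-1}q_rb_r=u_rq_{r-1}b_r'=x_r/v_r,\qquad\theta_r=u_r/q_r .
\end{equation}
The first equation says $\theta_{r-1}b_r=\theta_rb_r'$, and is consistent because $\prod b_r=\prod b_r'$. Given the labels, any one $u_r$ determines all the positions, and $du_r/u_r$ does not depend on $r$. We shall always have \eqref{typical} and $u_r\approx U$, so that $v_r\approx T/H$.

\paragraph{Rounding.} Let $\langle t\rangle=2^{\lfloor\log_2t\rfloor}/T\in(t/2T,t/T]$. Define the windows
\[
\cU_r=\big(8^r\langle u_r\rangle,\,2\cdot8^r\langle u_r\rangle\big],\qquad\cV_r=\big(-K_r\langle v_r\rangle,\,K_r\langle v_r\rangle\big],
\]
where $K_2=K^3$ and $K_r=K$ otherwise. Their lengths are $|\cU_r|\approx H/R$ and $|\cV_r|\approx1/H$. For real $\sigma,\tau$, let $m_r$ and $k_r$ be the integers, if they exist, with
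\[
m_r-\sigma u_r\in\cU_r,\qquad k_r-\tau v_r\in\cV_r,
\]
and define $n_r,n_r'$ by \eqref{nr}. When $\sigma=\tau=1$ the integers \eqref{others} lie in $I$. Other values of $\sigma$ and $\tau$ serve only for averaging. We call $(m_r,q_r)$ the $r$th \emph{vertex}.

Put $\Delta_r=m_rq_{r-1}b_r'-m_{r-1}q_rb_r$. By \eqref{positions},
\begin{equation}\label{linear}
\frac{\Delta_rv_r}{x_r}=\frac{m_r}{u_r}-\frac{m_{r-1}}{u_{r-1}},\qquad\text{hence}\qquad\sum_r\frac{\Delta_rv_r}{x_r}=0 .
\end{equation}
The numbers $T(m_r/u_r-\sigma)$ lie in the intervals $(8^r/2,2\cdot8^r]$, which are at distance at least $2$ from one another. Therefore
\begin{equation}\label{Delta}
\rho\le\frac x{x_r}|\Delta_r|\langle v_r\rangle\le K\rho,\qquad\text{and in particular}\qquad0\ne|\Delta_r|\approx H .
\end{equation}

\paragraph{Weights.} Let $w$ be $V^{-1}$ times the indicator function of the rough integers. It has mean value $1$. Let $f$ be the indicator function of the integers divisible by no $p^2$ with $p\le y$, and let $\bar f\asymp1$ be its mean value. Put
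\[
\Phi_r=\frac{w(m_r)}{|\cU_r|},\qquad\Psi_r=\frac{f(k_r)}{|\cV_r|}\quad(r\le6),\qquad\Psi_r=\frac{w(k_r)}{|\cV_r|}\quad(r\ge7).
\]
These weights, and $\chi(n_0)$, are $0$ when an integer they involve does not exist. A cycle is \emph{admissible} if \eqref{typical} holds, all $\Phi_r\ne0$ (so that all $\Delta_r$ are even), and
\begin{itemize}
\item[(a)] every $\sigma\theta_r$ is \emph{regular}, that is, $\|l\sigma\theta_r\|>H^{1/3}/R$ for all integers $1\le l\le RH^{-2/3}$;
\item[(b)] $\gcd(m_r,q_r)=1$ and $\gcd(\Delta_r,\Delta_{r+1})\le H^{1/2}$ for every $r$;
\item[(c)] for $r=2$ and $r=5$, the integers $\Delta_r/2$, $\Delta_{r+1}/2$ and $P$ are pairwise coprime.
\end{itemize}
Admissibility does not involve $\tau$. For an admissible cycle let $\kappa$ be the mean of $f(k)f(k')$ over the integer solutions of $\Delta_2k+\Delta_3k'=\Delta_2k_2+\Delta_3k_3$. By (c), $\kappa\ge\prod_p(1-2p^{-2})>0$. The normalizing factor
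\[
\Xi=\frac{|\Delta_2|\,|\cV_2|}{2\rho\kappa}
\]
is therefore $\asymp1$ by \eqref{Delta}. Finally put
\[
F=\chi(n_0)\,\Xi\,\prod_r\Phi_r\Psi_r
\]
if the cycle is admissible and $u_{-1}\in[U,Uz]$, and $F=0$ otherwise. Our measure is
\[
d\fM=F\;d\PP\;\frac{du_{-1}}{u_{-1}\log z}\qquad\text{with }\sigma=\tau=1 .
\]

\subsection{The cycles through a given integer}

The \emph{root} of $n_i$ is the triple $(u,q,b)=(u_{i-1},q_i,b_i)$, and we write $\Phi=\Phi_{i-1}$. The root of $n_i'$ is $(u,q,b)=(u_i,q_{i-1},b_i')$, and we write $\Phi=\Phi_i$. In each case the root determines the integer, together with $\Phi$ and $\Psi_i$. On the roots with $Uz^{-2s}\le u\le Uz^{2s}$ and $b\le z^s$ we put the measure
\[
d\nu=\Phi\,\Psi_i\;d\PP(q,b)\,\frac{du}{u\log z}.
\]
In the case of $n_0$ we further restrict $\nu$ to $u\in[U,Uz]$ and $\chi(n_0)=1$, and we call its total mass $Y$. For each of the $2j$ integers, the image of $\fM$ on the roots has a density $W$ with respect to $\nu$. Put
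\[
\pi_0=\frac12\prod_{2<p\le y}\frac{p-2}{p-1}\gg s^{-5},\qquad W_0=\pi_0^4\bar f^{\,4}/\rho .
\]

\begin{lem}\label{moments}
For $n_0$ we have $Y\asymp\rho$ and
\[
\int W\,d\nu=(1+O(\delta))W_0Y,\qquad\int W^2\,d\nu\le(1+O(\delta))W_0^2Y .
\]
For each of the other $2j-1$ integers we have $\int W^2\,d\nu\ll s$.
\end{lem}

We prove this in the next section, and first deduce the transfer.

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $\cB=\{n\in I:f(n)=1,\ \lambda(n)=-\eps\}$. The number of integers $lp^2\in I$ with $p>y$ is
\begin{equation}\label{squares}
\ll h/y+x^{1/3}.
\end{equation}
Indeed we can sum over $p$ when $p\le x^{1/3}$, and otherwise $l\le2x^{1/3}$ determines $p$. Hence $|\cB|\ll h/y$. As $D$ runs over the primes of its range, $\sum1/D\asymp1$ and
\[
\sum_D\#\{n\in\cB:D\mid n\}\le|\cB|^{1/2}\Big(\sum_{n\in I}\Big(\sum_{D\mid n}1\Big)^2\Big)^{1/2}\ll h/\sqrt y .
\]
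We choose $D$ so that $\cB$ contains $\ll h/(D\sqrt y)$ multiples of $D$.

Consider one of the integers \eqref{others}. By \eqref{Pb}, the roots that give prescribed values of $k,m,q,b$ have $\nu$-measure $\ll T/(kmqb)$ if $i\ge7$, and $\ll T/(kmq)$ if $i\le6$. This is $\ll T/x$, except for $n_1$, which is a multiple of $D$ and for which it is $\ll DT/x$. An element of $I$ has at most $s^4$ prime factors above $z$, so it arises from at most $3^{s^4}$ choices of $k,m,q,b$. The roots whose integer lies in $\cB$ thus have $\nu$-measure $\ll3^{s^4}/\sqrt y$. By Cauchy--Schwarz and Lemma \ref{moments},
\[
\fM\big(\text{one of the integers \eqref{others} lies in }\cB\big)\ll\big(s\,3^{s^4}/\sqrt y\big)^{1/2}\ll\delta .
\]

On the support of $\fM$ all the integers \eqref{others} lie in $I$ and satisfy $f=1$. Let $\mathcal T$ be the set of roots of $n_0$ with $\lambda(n_0)=\eps$. Lemma \ref{identity} now gives $\int_{\mathcal T}W\,d\nu\ll\delta$. Lemma \ref{moments} gives $\int(W-W_0)^2d\nu\ll\delta W_0^2Y$. Hence
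\[
\nu(\mathcal T)\le\nu(W<W_0/2)+\frac2{W_0}\int_{\mathcal T}W\,d\nu\ll s^{20}\delta\rho .
\]
Let $(k,m,q)$ be a target and take $q_0=q$. Every $u$ with $m_{-1}=m$ lies in $[U,Uz]$ and has $k_0=k$, by the choice of $K$. These roots have $\nu$-measure $\asymp T/(kmq)\asymp T/(Dx)$, and different targets give disjoint sets of roots. The proposition follows.
\end{proof}

\section{The first two moments of $W$}

We state five auxiliary lemmas, to be proved in Section \ref{rest}. A tilde marks a second cycle with the same root as the first and the same $\sigma,\tau$. Its labels are independent of those of the first, conditionally on $(q,b)$. Thus
\begin{equation}\label{second}
\int W^2\,d\nu=\EE\int\frac{F\widetilde F}{\Phi\Psi_i}\,\frac{du}{u\log z}\qquad(\sigma=\tau=1),
\end{equation}
where the integrand is $0$ if $\Phi\Psi_i=0$. For fixed labels and fixed $u$, all our weights are periodic in $\sigma$ and in $\tau$.

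\begin{lem}\label{mean}
Fix the labels. Let $G(u;\sigma,\tau)$ be the weight defining $\nu$, or $F$, or $F\widetilde F/(\Phi\Psi_i)$, the last possibly restricted by $\Delta_i\ne\widetilde\Delta_i$. Let $\overline G(u)$ be its mean value over $(\sigma,\tau)\in\R^2$. Then
\[
\int G(u;1,1)\frac{du}u=(1+O(\delta))\int\overline G(u)\frac{du}u+O(x^{-1/10}).
\]
\end{lem}

\begin{lem}\label{vertex}
Fix $\theta_r\approx U/R$ and $\sigma$ with $\sigma\theta_r$ regular. As $q_r$ varies, give the vertex $(m_r,q_r)$ the mass $\PP(q_r)\Phi_r$.
\begin{itemize}
\item[(i)] The vertices with $q_r$ in an interval $J\subset(R,Rz]$, and with $m_r,q_r$ in given reduced classes modulo $2P$, have mass $(1+O(\delta))\varphi(2P)^{-2}\int_Jdq/(q\log z)+o(1)$.
\item[(ii)] A sublattice of $\Z^2$ of index $g$ has mass $\lle1/g+H^{-1/3}$. If $g$ is prime, its mass is $\ll1/g+H^{-1/4}$.
\item[(iii)] The vertices with $\gcd(m_r,q_r)>1$ have mass $o(1)$.
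\end{itemize}
\end{lem}

Given $i$, call the index $r$ \emph{free} if $r\notin\{i-1,i\}$.

\begin{lem}\label{det}
In an admissible cycle, $\gcd(q_r,q_{r'})\lle H$ for $r\ne r'$. For free $r$, the integer $q_r$ divides a nonzero integer $aq_i+a'q_{i-1}$ with $0<|a|,|a'|\le H^2$. If two admissible cycles have $\theta_{i-1}=\tilde\theta_{i-1}$ and $m_r/u_r\ne\tilde m_r/\tilde u_r$, then $\gcd(\tilde q_r,q_{r'})\lle H$ for all $r'$.
\end{lem}

For an interval $J$ of length less than $1$ and a weight $\varpi$, write $\Theta(t)=|J|^{-1}\sum_{k-t\in J}\varpi(k)$.

\begin{lem}\label{one}
Let $\varpi$ be $w$ or $f$, possibly restricted to a set of reduced classes modulo $D$, and let $\bar\varpi$ be its mean value. Let $\alpha$ be a rational with reduced denominator $n$ and numerator divisible by $\Pi$. Then the mean of $\Theta$ over any coset $t+\alpha\Z$ is $(1+O(\delta))\bar\varpi+\tO(1/(n|J|))$.
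\end{lem}

\begin{lem}\label{two}
Let $\Theta,\Theta'$ be formed with $\varpi=f$ or $\varpi=1$, and with intervals $J,J'$ of length at least $H^{-2}$. Let $a,a'$ be coprime integers with $0<|a|,|a'|\le H^2$. Let $\alpha,\alpha'$ be rationals with $a\alpha+a'\alpha'\in P^2\Z$, the reduced denominator of $\alpha$ being at least $R^{1/2}$. Then the mean of $\Theta(t+n\alpha)\Theta'(t'+n\alpha')$ over $n\in\Z$ is
\[
\sum_{l\in\Z}\kappa(l)\,\beta(l-at-a't')+O(R^{-1/3}).
\]
Here $\kappa(l)$ is the mean of $\varpi(k)\varpi(k')$ over the solutions of $ak+a'k'=l$, and $\beta$ is the density of $a\eta+a'\eta'$ for independent $\eta,\eta'$ uniform in $J,J'$. In particular $\beta\le1/(|a||J|)$.
\end{lem}

\subsection{The average over $\tau$}

Relation \eqref{linear} prevents the conditions on the $k_r$ from being independent. The next lemma accounts for this. Let $\Pi_1$ be a sufficiently high power of $\Pi$.

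\begin{lem}\label{tau}
Fix $\sigma$, an admissible cycle and an index $i$. Let $Q$ be a positive integer with $\gcd(q_r,Q)\le R^{1/4}$ for all free $r$. As $\tau v_i$ runs over a coset of $\Pi_1Q\Z$, the mean of $\chi(n_0)\,\Xi\prod_{r\ne i}\Psi_r$ is
\[
(1+O(\delta))\bar f^{\,4}\rho^{-1}\chi(n_0)\quad\text{if }i=0,\qquad\qquad O(1)\quad\text{if }i\ne0 .
\]
\end{lem}

\begin{proof}
By \eqref{positions}, $v_r/v_i$ is $q_{i-1}q_i/(q_{r-1}q_r)$ times a rational composed of primes $\le z$. For free $r$, let $\Gamma_r$ be the group of translations of $\tau v_i$ by multiples of $\Pi_1Q\prod_{r'\ne r}q_{r'}$. Its generator moves $\tau v_{r'}$ by a multiple of $\Pi^2$ when $r'\notin\{r,r+1\}$, and so fixes $\Psi_{r'}$ and $k_{r'}\bmod D$. It moves $\tau v_r$ and $\tau v_{r+1}$ by rationals $\alpha,\alpha'$ with numerators divisible by $\Pi$. Their denominators are at least $R^{1/2}$ by Lemma \ref{det}. By \eqref{linear},
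\begin{equation}\label{shift}
\frac{Dx}{x_r}\Delta_r\alpha+\frac{Dx}{x_{r+1}}\Delta_{r+1}\alpha'\in\Pi^2\Z .
\end{equation}

Choose a free $r\in\{2,5\}$, with $r=2$ if $i=0$, and average first over $\Gamma_r$. By (c) and \eqref{shift}, Lemma \ref{two} applies to $\Psi_r\Psi_{r+1}$ with $a=\Delta_r/2$, $a'=\Delta_{r+1}/2$, $t=\tau v_r$ and $t'=\tau v_{r+1}$. By \eqref{Delta}, $\beta$ is $O(1/\rho)$ and is supported within $O(\rho)$ of $0$. So the mean of $\Xi\Psi_r\Psi_{r+1}$ is $O(1/\rho)$.

For $i=0$ we evaluate this mean. We may suppose that $\chi(n_0)=1$ and that all the other $\Psi_{r'}$ are nonzero. By \eqref{linear} and \eqref{Delta}, $at+a't'$ is within $jK^2\rho/2$ of
\[
-\frac12\Big(\frac{\Delta_0k_0}D+\sum_{r'\ne0,2,3}\Delta_{r'}k_{r'}\Big).
\]
Each $\Delta_{r'}$ is even, and $\Delta_0k_0/D=k_0m_0q_{-1}-n_0/D$. Write $n_0=2a_0+Dl$ with $1\le a_0\le\rho D$. Then $l\equiv n_0\equiv k_0m_0q_{-1}\pmod2$. So $at+a't'$ is within $(jK^2/2+1)\rho$ of an integer $l_0$.

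The density $\beta$ equals $1/(|a||\cV_2|)$ on a symmetric interval of radius
\[
|a|K^3\langle v_2\rangle-|a'|K\langle v_3\rangle\ge(K^3-K^2)\rho/2>(jK^2/2+1)\rho .
\]
Hence $\Psi_2\Psi_3$ has mean $\kappa(l_0)/(|a||\cV_2|)+O(R^{-1/3})$. Wherever $\Psi_2\Psi_3\ne0$ on the orbit, $ak_2+a'k_3\equiv l_0\pmod{P^2}$, so the $\kappa$ in $\Xi$ equals $\kappa(l_0)$. The mean of $\Xi\Psi_2\Psi_3$ is therefore $(1+o(1))/\rho$.

In all cases we now remove the other factors one at a time with Lemma \ref{one}. The groups $\Gamma_{r+1},\dots,\Gamma_{i-2}$ remove $\Psi_{r+2},\dots,\Psi_{i-1}$ in this order. The groups $\Gamma_{r-1},\dots,\Gamma_{i+1}$ then remove $\Psi_{r-1},\dots,\Psi_{i+1}$, going the other way round. Each step gives $1+O(\delta)$ times the mean value of the weight. If $i=0$, the indices $1,4,5,6$ give $\bar f^{\,4}$. If $i\ne0$, the factor $\chi(n_0)\Psi_0$ gives $\bar f\bar\chi\ll\rho$, which cancels the factor $1/\rho$.
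\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Lemma \ref{moments}, first part]
Lemma \ref{mean} gives $Y=(1+O(\delta))\bar f\bar\chi\asymp\rho$. The integral $\int W\,d\nu$ is the total mass of $\fM$. Apply Lemma \ref{mean}, then Lemma \ref{tau} with $i=0$ and $Q=1$, and then average $\chi(n_0)\Psi_0$ over $\tau$. This produces the factor $(1+O(\delta))\bar f^{\,5}\bar\chi/\rho$. It remains to show that $\prod\Phi_r$, restricted to admissible cycles with $u_{-1}\in[U,Uz]$, contributes $(1+O(\delta))\pi_0^4$.

Use $\theta=\theta_{-1}$ as the variable of integration. The condition on $u_{-1}$ confines $q_{-1}$ to an interval $J_\theta$, which is empty unless $U/(Rz)\le\theta\le Uz/R$. Condition \eqref{typical} has probability $1-O(\delta)$, and (a) holds for all but a proportion $O(H^{-1/3})$ of the $\sigma$. Fix $\theta$, $\sigma$ and the $b_r,b_r'$ satisfying these conditions. The vertices are then distributed by the product of the measures in Lemma \ref{vertex}.

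Condition (b) removes mass $o(1)$. For its first half this is (iii). For the second, fix the vertices $r-1$ and $r$, with $\gcd(m_r,q_r)=1$. For each of the $\tO(1)$ divisors $g>H^{1/2}$ of $\Delta_r$, the condition $g\mid\Delta_{r+1}$ puts vertex $r+1$ in a sublattice of index at least $g/(b_{r+1}b_{r+1}')$. By (ii) this has mass $\lle H^{-1/3}$.

For (c), fix the vertices $2$ and $5$. Each of the four conditions $\gcd(\Delta_r/2,P)=1$, for $r=2,3,5,6$, involves one of the vertices $1,3,4,6$. It holds for a proportion $\pi_0$ of the pairs of reduced classes modulo $2P$. By (ii), for $r=2,5$, a common prime factor $p\in(y,H^{1/4}]$ of $\Delta_r$ and $\Delta_{r+1}$ occurs with mass $\ll\sum_{p>y}p^{-2}\ll1/y$. A larger one occurs with mass $\ll H^{-1/4}$, since $\Delta_r$ has at most four such factors.

By (i) the admissible vertices therefore have mass
\[
(1+O(\delta))\pi_0^4\int_{J_\theta}\frac{dq}{q\log z}+O(1/y).
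\]
Integration against $d\theta/(\theta\log z)$ gives $(1+O(\delta))\pi_0^4$.
\end{proof}

The same computation shows that
\begin{equation}\label{mass}
\EE\int\overline F\,\frac{du}{u\log z}\ll1 .
\end{equation}

\subsection{The second moment}

\begin{proof}[Proof of Lemma \ref{moments}, second part]
Write the given integer, $n_i$ or $n_i'$, as $k_iN$ with $N=mqb$. Write the other one as $k_iN'$ with $N'=m'q'b'$, and call $N'$ the \emph{partner}. The integer $m'$ is obtained by rounding $\sigma uqb/(q'b')$; let $\Phi'$ be its weight. All the $\theta_r$ are determined by $u/q'$ and the $b_r,b_r'$. We split \eqref{second} as $\Sigma_1+\Sigma_2$, according as $N'\ne\widetilde N'$ or $N'=\widetilde N'$.

\medskip\noindent\emph{Different partners.} The condition is $\Delta_i\ne\widetilde\Delta_i$, so by Lemma \ref{mean} we may average over $\sigma$ and $\tau$. Call $(q,q',\tilde q')$ \emph{exceptional} if
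\[
\gcd(aq+a'q',\ \tilde aq+\tilde a'\tilde q')>R^{1/(4j)}
\]
for some integers $a,a',\tilde a,\tilde a'$ of absolute value at most $H^2$, with $aq+a'q'\ne0$ and $\tilde a'\ne0$. Given $q$ and $q'$, this puts $\tilde q'$ in one of $H^{O(1)}$ residue classes with moduli at least $R^{1/(4j)}H^{-2}$. So exceptional triples have probability at most $H^{O(1)}R^{-1/(4j)}$.

Suppose first that the triple is not exceptional. By Lemma \ref{det}, Lemma \ref{tau} applies to the second cycle with $Q=\prod q_r$, and these translations leave $F$ unchanged. We then apply Lemma \ref{tau} to the first cycle with $Q=1$. Next we sum over the free vertices of both cycles by Lemma \ref{vertex}(i). This gives $O(1)$ in every case. For $i=0$ it gives at most $(1+O(\delta))\pi_0^8$, on keeping from (c) the coprimality with $P$.

We drop the remaining admissibility conditions and the restrictions on the partners. What is left is $\Phi\Psi_i\Phi'\widetilde\Phi'$, multiplied by $\chi(n_0)\chi(\tilde n_0)$ if $i=0$. Let $\sigma u$ run over a coset of $\Pi_1q'\Z$. This fixes $\Phi$ and $\Phi'$, as well as $m$ and $m'$ modulo $D$. By Lemma \ref{one} the mean of $\widetilde\Phi'$ is
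\begin{equation}\label{partner}
1+O(\delta)+\tO\big(\gcd(\tilde q',qq')/H\big).
\end{equation}
Since $\PP(d\mid\tilde q')\ll L/d$, the expectation of this gcd over $\tilde q'$ is $\lle1$. So $\widetilde\Phi'$ contributes $1+O(\delta)$. Cosets of $\Pi_1\Z$ then show the same for $\Phi'$. There are three cases.
\begin{itemize}
\item For $n_0$ the factors $\chi$ depend only on the root. The total is at most $(1+O(\delta))W_0^2Y$.
\item For $n_0'$ they confine each of $m'$ and $\tilde m'$ to at most $\rho D$ reduced classes modulo $D$. Lemma \ref{one} then gives $O(\rho)$ for each partner. This cancels the factor $\rho^{-2}$ from Lemma \ref{tau}.
\item For $i\ne0$ all the factors are $O(1)$.
\end{itemize}
In the last two cases the range of $u$ gives a total of $O(s)$.

For exceptional triples we bound all the factors $\Psi$ by $H^{O(1)}$, and sum over the free vertices as before. The integers $N,N',\widetilde N'$ are distinct and differ by $\lle H$. So only triples whose pairwise gcds are $\lle H$ contribute. For these, \eqref{partner} and its analogue for $\Phi'$ are at most $H^{O(1)}$. The contribution is at most $H^{O(1)}R^{-1/(4j)}=o(1)$.

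\medskip\noindent\emph{Equal partners.} It suffices to prove $\Sigma_2=o(1)$. When $\sigma=\tau=1$, the integer $N'\le x$ determines $b'$ and leaves at most $2^{s^4}$ choices for $q'$. By Cauchy--Schwarz, $\Sigma_2\le2^{s^4}\Sigma_3$, where $\Sigma_3$ is the part of \eqref{second} with $(\tilde q',\tilde b')=(q',b')$. We apply Lemma \ref{mean} to $\Sigma_3$. The two cycles now have the same $\theta_{i-1}$ and $\theta_i$.

Call a free index $r$ \emph{new} if $\tilde m_r/\tilde u_r\ne m_r/u_r$. If $r$ is not new, then $(\tilde m_r,\tilde q_r,\tilde\theta_r)=(m_r,q_r,\theta_r)$. This is because both vertices consist of coprime rough integers, while $\tilde\theta_r/\theta_r$ is composed of primes $\le z$.

Suppose that no index is new. Then all the reduced fractions $b_r/b_r'$ agree, so the cycles coincide. By \eqref{positions}, $\prod u_rv_rq_r=x^j/B$ and $uv_iqb=x_i\le Dx$. Also $\PP(q_r)\ll1/q_r$, $\Phi_r\ll LT/u_r$ and $\Psi_r\ll LT/v_r$. By \eqref{Pb}, \eqref{typical} and \eqref{j}, the conditional probability of the labels of the second cycle, multiplied by $\widetilde F/(\Phi\Psi_i)$, is
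\[
\ll bL\,\frac{(j-8)^{-\omega(B)}}B\,(LT)^{2j-2}\,\frac{BDx}{bx^j}
\le L^{2j}D\rho^{1-j}L^{-\frac j2\log(j-8)}\ll\frac1L .
\]
By \eqref{mass} this case contributes $O(1/L)$. This is the step that needs the small primes.

Suppose now that there are $t\ge1$ new indices, and let $r$ be the last of them in the order $i+1,\dots,i-2$. Among the factors $\widetilde\Psi_{r'}$ with $r'\ne i$, keep $\widetilde\Psi_{r+1}$ and those with $r'$ new. Bound each of the other $j-2-t$ by $\tO(H)$, and bound $\chi(\tilde n_0)\widetilde\Xi$ by $O(1)$.

For new $r'$, form the groups $\Gamma_{r'}$ of the proof of Lemma \ref{tau} for the second cycle, with $Q=\prod q_{r''}$. They leave $F$ unchanged. By Lemma \ref{det}, the corresponding denominators are at least $RH^{-O(1)}$. Let $g$ be the gcd of the two integer coefficients in \eqref{shift}, so that $g\le DH^{1/2}$ by (b). We bound $w$ and $f$ by $V^{-1}$ and apply Lemma \ref{two} with $\varpi=1$ to the group $g\Gamma_r$. By \eqref{Delta}, the mean of $\widetilde\Psi_r\widetilde\Psi_{r+1}$ is $\lle g\lle H^{1/2}$. We then remove the other retained factors in decreasing order by Lemma \ref{one}, each with mean $O(1)$.

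It remains to sum over the labels of the second cycle. Its partner, and each of its $j-2-t$ free vertices that are not new, are determined by the first cycle. Each of these carries a probability $\ll1/R$ and a weight $\lle R/H$. Each new vertex contributes $O(1)$ by Lemma \ref{vertex}(i). By \eqref{mass} the total is
\[
\lle H^{j-2-t}\cdot H^{1/2}\cdot H^{-(j-1-t)}=H^{-1/2}.
\]
Hence $\Sigma_3=o(1)$, and $\Sigma_2=o(1)$.
\end{proof}

\section{The remaining proofs}\label{rest}

\begin{proof}[Proof of Lemmas \ref{sieve} and \ref{RH}]
The first follows from \cite[Fundamental Lemma 6.3]{IK}. For the second, including the prime powers changes the sum by $O(\sqrt X)$. In the explicit formula, the pole of $\zeta$ gives the integral. By the Riemann hypothesis \cite{Al,Ba}, a nontrivial zero of ordinate $\gamma$ gives $O(\sqrt X(1+|\gamma+t|)^{-2})$. There are $O(\log(2+|n|))$ ordinates in $[n,n+1]$, and the remaining integral, on the line $\Re=-1/2$, is smaller than the stated error.
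\end{proof}

\begin{proof}[Proof of Lemma \ref{mean}]
Put $v=v_i$. The product $uv$ is fixed, and $u,v\ge x^{0.45}$. Cut the range of $u$ into $O(L)$ intervals, each with ratio of endpoints at most $2$, on which all the windows and range conditions are constant. On one such interval, $G$ is a function of $(\sigma u,\tau v)$ alone.

Choose an integer $Q\le R^{O(1)}$ such that all the numbers $Q\theta_r/u$ and $Qv_r/v$, for both cycles, are multiples of $DP^2$. Apart from the requirement that certain $m_r$ and $k_r$ be rough, $G$ has period $Q$ in each variable. The square $[0,Q)^2$ splits into $R^{O(1)}$ rectangles with the following property. On the translate of a rectangle by $(Ql,Ql')$, the function $G$ is a constant in $[0,R^{O(1)}]$, independent of $(l,l')$, times the indicator that $O(1)$ integer linear polynomials in $l$ or in $l'$ take rough values.

For $d\le z^s$ and integers $(a,a')\ne(0,0)$, the second derivative test (the first if $a'=0$) gives
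\[
\int e\Big(\frac{au+a'v}{Qd}\Big)\frac{du}u\ll\Big(\frac{Qd}v\Big)^{1/2}+\frac{Qd}u\ll x^{-1/5}.
\]
By the Erd\H os--Tur\'an--Koksma inequality, the set of $u$ for which $(u,v)$ lies in a given rectangle modulo $Qd$ has its expected $du/u$-measure up to $O(x^{-1/6})$.

For each rectangle apply Lemma \ref{sieve}, with $\gamma(p)$ the proportion of the pairs $(l,l')\bmod p$ that are excluded. If some $\gamma(p)=1$, the rectangle contributes to neither side. Otherwise the hypothesis holds with $C=O(1)$, and the main term is the contribution of the rectangle to $\int\overline G\,du/u$. The errors add up to at most $R^{O(1)}x^{-1/6}\le x^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vertex}]
The map $(m,q)\mapsto(q/R,(m-\sigma\theta_rq)R/H)$ sends $\Z^2$ to a lattice of covolume $1/H$. By regularity its nonzero vectors have length at least $H^{-2/3}$. The region $q\in J$, $m-\sigma\theta_rq\in\cU_r$ becomes a union of $O(L)$ parallelograms within distance $\tO(1)$ of the origin.

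In a convex set of diameter $d$, a translate of a plane lattice with first minimum $d_1$ has $\text{area}/\text{covolume}+O(1+d/d_1)$ points. The weight $1/(q|\cU_r|)$ is decreasing in $q$ and is $\lle1/H$. So for any coset of any sublattice of index $g$, partial summation gives
\begin{equation}\label{count}
\sum\frac1{q|\cU_r|}=\frac1g\int_J\frac{dq}q+\tO(H^{-1/3}),
\end{equation}
the sum being over the points of the coset in the region.

A rough point has mass $1/(ZVq|\cU_r|)$, and $1/(ZV)\ll L$. The first part of (ii) follows. The condition $d\mid mq$ defines at most $d^2$ cosets of $d\Z^2$. Sieving $mq$ by the primes in $(y,z]$, with \eqref{count} and Lemma \ref{sieve}, gives (i). Sieving by all primes $\le z$ other than $g$ gives the second part of (ii).

For (iii), a common prime factor $p$ lies in $(z,Rz]$. By \eqref{count}, the primes $p\le H^{1/10}$ contribute $O(L/z)+\tO(H^{1/10-1/3})$. For larger $p$, the region contains $\lle H/p^2+H^{2/3}/p$ points of $p\Z^2$, since it omits the origin. Each has mass $\lle1/H$, and the sum over $p$ is $o(1)$.
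\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
Let $\theta=\theta_{i-1}$ and $\mathbf e_r=(m_r\theta/\theta_r,\ q_r)$. Then
\[
\det(\mathbf e_r,\mathbf e_{r'})=\theta q_rq_{r'}\Big(\frac{m_r}{u_r}-\frac{m_{r'}}{u_{r'}}\Big)\lle H .
\]
This is nonzero for $r\ne r'$, since the intervals $(8^r/2,2\cdot8^r]$ are disjoint. The denominators of the $\theta/\theta_r$ divide $DB\lle1$. So $DB\det(\mathbf e_r,\mathbf e_{r'})$ is a nonzero integer divisible by $\gcd(q_r,q_{r'})$, which proves the first assertion. The third follows in the same way from $DB\widetilde B\det(\tilde{\mathbf e}_r,\mathbf e_{r'})$. For the second, multiply the identity
\[
\det(\mathbf e_{i-1},\mathbf e_i)\,q_r=\det(\mathbf e_{i-1},\mathbf e_r)\,q_i+\det(\mathbf e_r,\mathbf e_i)\,q_{i-1}
\]
by $DB$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one}]
Write $\alpha=a/n$, and let $\bar n$ be an inverse of $n$ modulo $a$. The weight $\varpi$ has period $a$. The map $(k,l)\mapsto kn-la$ is a bijection from $\Z\times\{0,\dots,n-1\}$ to $\Z$. So the mean equals $(n|J|)^{-1}\sum\varpi(d\bar n)$, where $d$ runs over the integers of the interval $n(t+J)$. For $f$ the result follows by periodicity modulo $DP^2$. For $w$ it follows from Lemma \ref{sieve}, applied in each class modulo $D$, because $d\bar n$ is rough exactly when $d$ is.
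\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
The map $\xi\mapsto(a'\xi,-a\xi)$ identifies $\R/P^2\Z$ with the subgroup of $(\R/P^2\Z)^2$ on which $a\eta+a'\eta'=0$. The multiples of $(\alpha,\alpha')$ form at least $R^{1/2}$ equally spaced points of this circle. The step function $\Theta(t+a'\xi)\Theta'(t'-a\xi)$ is at most $H^4$ and has $O(P^2H^2)$ jumps. So the required mean is its mean over $\xi$, up to $O(R^{-1/3})$.

Expand the product and group the terms by $l=ak+a'k'$. For given $l$ the solutions are $(k+a'n,k'-an)$ with $n\in\Z$, and changing $n$ translates $\xi$ by an integer. These terms therefore contribute
\[
\frac{\kappa(l)}{|J||J'|}\int_\R\mathbf 1_J(k-t-a'\xi)\,\mathbf 1_{J'}(k'-t'+a\xi)\,d\xi=\kappa(l)\beta(l-at-a't').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implied constants in Propositions \ref{transfer} and \ref{both} do not depend on $s$, and $s^{23}e^{-s}\to0$. Fix $s$ so large that their conclusions are incompatible. Then, for all large $x$, each sign of $\mu$ occurs at least $|I|/(2y)$ times in $I$.

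Apply this with $A+1$ in place of $A$, and let $h$ now be as in the theorem. Up to a remainder of length $o(h)$, the interval $(x,x+h]$ is a disjoint union of intervals with centre $x'\ge x$ and radius $\sqrt{x'}(\log x')^{-A-1}$. So each sign occurs in it at least $ch$ times, where $c=1/(3y)$. The argument for \eqref{squares}, with a cutoff tending slowly to infinity, shows that $(x,x+h]$ contains $(6/\pi^2+o(1))h$ squarefree integers. Hence
\[
|M(x+h)-M(x)|\le(6/\pi^2+o(1))h-2ch\le(6/\pi^2-c)h .\qedhere
\]
\end{proof}

\begin{rem}
Since $\lambda=\mu$ on squarefree integers, we also have $|\sum_{x<n\le x+h}\lambda(n)|\le(1-c)h$ in the same range. The method does not reach $h=x^{\theta}$ with $\theta<1/2$: by \eqref{j}, a cycle of bounded length gains only a power of $\log x$.
\end{rem}

\begin{thebibliography}{MPPTW}
\bibitem[Al]{Al} L. Alp\"oge (with Claude), announcement and Lean formalization of a proof of the Riemann hypothesis, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.
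\bibitem[Ba]{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem[CDE]{CDE} H. Cohen, F. Dress and M. El Marraki, \emph{Explicit estimates for summatory functions linked to the M\"obius $\mu$-function}, Funct. Approx. Comment. Math. 37 (2007).
\bibitem[Da]{Da} F. Daval, \emph{Conversions explicites des nombres premiers vers la fonction de M\"obius}, arXiv preprint, 2023.
\bibitem[ET]{ET} P. Erd\H os and J. Turk, \emph{Products of integers in short intervals}, Acta Arith. 44 (1984).
\bibitem[FKO]{FKO} U. Feige, J. H. Kim and E. Ofek, \emph{Witnesses for non-satisfiability of dense random 3CNF formulas}, FOCS 2006.
\bibitem[Fo]{Fo} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008).
\bibitem[GKM]{GKM} V. Guruswami, P. K. Kothari and P. Manohar, \emph{Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random}, STOC 2022.
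\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[MaTe]{MaTe} H. Maier and G. Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. 76 (1984).
\bibitem[MPPTW]{MPPTW} K. Matom\"aki, M. Pandey, J. Pliego, J. Ter\"av\"ainen and M. Wang, \emph{Higher order uniformity of the primes and cancellation of the M\"obius function in shorter intervals}, arXiv:2610.09567.
\bibitem[MR]{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.
\bibitem[MRT]{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{Sign patterns of the Liouville and M\"obius functions}, arXiv:1509.01545.
\bibitem[MT1]{MT} K. Matom\"aki and J. Ter\"av\"ainen, \emph{On the M\"obius function in all short intervals}, arXiv:1911.09076.
\bibitem[MT2]{MT2} K. Matom\"aki and J. Ter\"av\"ainen, \emph{Linnik's problem for multiplicative functions}, arXiv:2605.27833.
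\bibitem[So1]{So} K. Soundararajan, \emph{Partial sums of the M\"obius function}, J. Reine Angew. Math. 631 (2009).
\bibitem[So2]{So2} K. Soundararajan, \emph{Smooth numbers in short intervals}, arXiv preprint, 2010.
\end{thebibliography}

\end{document}
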